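\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{subsection}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Co}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\CC}{CC}

\title{Rigid curves from continuous families\\ in nodal $K$-trivial threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

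\begin{document}
\addtocounter{section}{-1}
\maketitle

\begin{abstract}
Let a regular surface pass through $n$ nodes of a Calabi--Yau threefold,
and let it carry a complete linear system of dimension $\ell\le n-2$ whose
members cannot be moved off the surface. We prove that under any
deformation smoothing one of these nodes, the system breaks up into a finite
scheme of rigid curves of length at least $\binom{n-2}{\ell}$. This removes
the ambient and infinitesimal hypotheses from a theorem of Kley. His
infinitesimal hypothesis turns out to be exactly the condition for
equality. For families which need not lie on a surface, we give criteria
for rigidity, for existence and for failure of rigidity in terms of the
Abel--Jacobi map.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 14C05, 14J32
(Primary); 14C17, 14K30 (Secondary).

\noindent\textbf{Key words:} rigid curves, nodal threefolds, residual
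intersection, Abel--Jacobi map.

\section{Introduction}

\subsection{Overview}
Let $\Lambda$ be a connected component of the Hilbert scheme of curves on a
nodal $K$-trivial threefold $X_0$. Its expected dimension is zero, and Kley
\cite{Kley} raised the following problem.

\medskip
\noindent\textbf{Question.} \textsl{If $X_0$ is deformed to a general
$X_t$, are all the curves arising from $\Lambda$ geometrically rigid?}
\medskip

He treated a linear system $|\L|$ of dimension $\ell$ on a regular surface
$S$ through $n\ge\ell+2$ nodes, at least one of which is smoothed. His
principal result \cite[Theorem~1.1]{Kley} produces a scheme of rigid curves
of length $\binom{n-2}{\ell}$ under two further hypotheses.
\begin{itemize}
\item[(K1)] The $X_t$ are zero schemes of sections of a vector bundle on a
smooth projective variety $V$, and $H^1(C,\N_{C/V})=0$ for every
$C\in|\L|$.
\item[(K2)] $H^0(C,\N_{C/S})=H^0(C,\N_{C/X_0})$ for every $C\in|\L|$.
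\end{itemize}
Both are restrictive. In particular (K2) forces the nodes to impose
independent conditions on $|\L|$ \cite[Proposition~4.3]{Kn}.

\subsection{Statements}
Our main result, Theorem~\ref{thm:1}, discards (K1) and keeps only the
set-theoretic content of (K2): every curve of $X_0$ near $|\L|$ belongs to
$|\L|$. The Hilbert scheme may be nonreduced and the nodes may be in
special position. The curves arising from $|\L|$ are still rigid, and their
number $N$, counted with multiplicity, satisfies
\[
N\ge\binom{n-2}{\ell},\qquad\text{with equality if and only if (K2) holds.}
\]

Theorem~\ref{thm:2} dispenses with the surface. Let $\alpha$ be the
Abel--Jacobi map from the family of curves missing the nodes to the
generalized intermediate Jacobian of the smooth locus of $X_0$.
\begin{itemize}
\item If $\alpha$ is finite, only rigid curves arise.
\item If $\alpha$ is generically finite, rigid curves arise from general
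members exactly when its image has finite stabilizer.
\item If the family is smooth, $\alpha$ is proper and the stabilizer is
finite, then entire fibres of $\alpha$ survive. When these have positive
dimension, the answer to the Question is negative.
\end{itemize}
These statements do not decide the Question for every family; for instance,
we leave open the case of noncompact fibres of positive dimension.
Corollary~\ref{cor} gives smooth, infinitesimally rigid curves for nodes in
special position. Section~3 has two examples on quintics to which the
criteria of Kley and Knutsen do not apply.

\subsection{Earlier work}
The use of surfaces in nodal threefolds goes back to Clemens \cite{Cl83}.
Kley's theorem rests on the description by Clemens and Kley \cite{CK} of
the obstruction sheaf through logarithmic differentials. The closest later
result is Knutsen's \cite[Theorem~1.1]{Kn}, which keeps (K1) and (K2), adds
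hypotheses, and obtains smooth isolated curves. Knutsen also found a gap in
the verification of (K2) for complete intersections on which \cite{Kley}
relies; we do not use that verification. Yu \cite{Yu} checked Knutsen's
hypotheses in further cases. By a different degeneration, Zahariuc
\cite{Za} found rigid stable maps of every genus to a general quintic. Our
subject is the deformation criterion, and we claim no new degrees or genera.

The proof of Theorem~\ref{thm:1} uses linkage in the sense of Peskine and
Szpiro, residual intersections, and the positivity theorem of Fulton and
Lazarsfeld. The principle that obstructions are computed by the
Abel--Jacobi map, and by periods of the holomorphic three-form, is taken
from Clemens \cite{Cl02}. Section~2 also relies on Behrend's Lagrangian
cone \cite{Be}. The counting of zeros of invariant forms follows Franecki
and Kapranov \cite{FK} and Huh \cite{Huh}. Lemma~\ref{lem:gauss} is the
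semiabelian version of a theorem of Weissauer \cite{We}.

\subsection{Conventions and terminology}\label{sec:conv}
We work over $\Co$. \emph{Curves} are projective local complete
intersections, possibly reducible or nonreduced. A curve is
\emph{geometrically rigid} if it is an isolated point of the Hilbert
scheme, and \emph{infinitesimally rigid} if that point is also reduced.

A \emph{deformation} of $X_0$ is a flat projective family $\X\to B$ over a
smooth pointed curve with local coordinate $t$. Statements about $X_t$
refer to small $t\ne0$. Let $H\to B$ be the relative Hilbert scheme. A
curve on $X_0$ \emph{deforms} if it lies in the closure of
$H\setminus H_0$. A family of curves on $X_0$ \emph{contributes} those
curves on $X_t$ which tend to its members. We write $p$ and $q$ for the
maps from a universal curve $\C$ to its base and to the threefold.

For $Y\subset X$ put
$\N^\bullet_Y=R\mathcal{H}om(L_{Y/X}[-1],\O_Y)$, where $L_{Y/X}$ is the
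cotangent complex. The scheme $H$ is the truncation of a derived Hilbert
scheme with relative tangent complex $\TT=Rp_*\N^\bullet_\C$
(\cite[\S8.3]{Lu}; see also \cite{CFK}). If $X_0$ has at worst nodes along
a curve $C$, then $\N_C^\bullet$ is perfect in degrees $0,1$, and its first
cohomology sheaf has finite support. So $\TT$ is perfect in degrees $0,1$
near $[C]$. We work only on this open part of $H$.

Grothendieck's embedding $H\subset M\times B$, with $M$ a Grassmannian, is
defined by $p_*\O_\C(m)$ for large $m$, and so extends to the derived
scheme. Its normal bundle is a vector bundle $\F$ on $H$ with
\[
\TT\simeq[\,T_M\to\F\,],
\]
and $\F^\vee$ surjects onto the conormal sheaf of $H$. Locally $H$ is the
zero scheme of a section $s$ of an extension of $\F$, and the differential
of $\TT$ is $ds$. In all cases below $\rk\F=\dim M$.

\section{Linear systems through the nodes}

Let $X_0$ be a projective threefold, $S\subset X_0$ an integral surface
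with $H^1(S,\O_S)=0$, and $|\L|$ a complete linear system of curves on $S$,
of dimension $\ell\ge0$. Fix a deformation $X_t$ of $X_0$. Our assumptions
are these.
\begin{itemize}
\item[(A)] $X_0$ is Gorenstein, $\omega_{X_0}\cong\O_{X_0}$, and
$H^1(X_0,\O_{X_0})=0$.
\item[(B)] The singular points of $X_0$ on $S$ are nodes
$\xi_1,\dots,\xi_n$. They are smooth points of $S$ and are not base points
of $|\L|$.
\item[(C)] $|\L|$ is the underlying set of a connected component $\Lambda$
of $\Hilb X_0$.
\item[(D)] The deformation smooths at least one $\xi_i$, not necessarily to
first order.
\end{itemize}
The vanishing in (A) is automatic if $X_0$ is singular and all its
singularities are nodes, since its Albanese map is then a fibre bundle
\cite[Theorem~8.3]{Ka85}. It is not used when $\Lambda$ is reduced.
Hypothesis (K2) says precisely that (C) holds with $\Lambda$ reduced.

\begin{thm}\label{thm:1}
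Assume \textup{(A)--(D)} and $n\ge\ell+2$. Then $|\L|$ contributes only
geometrically rigid curves to $X_t$. They form a finite scheme of length
\[
N\ge\binom{n-2}{\ell}>0,
\]
and $N=\binom{n-2}{\ell}$ if and only if $\Lambda$ is reduced.
\end{thm}

The bound on $n$ cannot be lowered: if $2\le n\le\ell+1$ and $\Lambda$ is
reduced, Step~3 below gives $N=0$.

\subsection{Proof}\label{pf:1}
\emph{Step 1: rigidity.} Near a node, choose local equations $x=z=0$ for
$S$ in $\Co^4$. The equation of $X_0$ has the form $xy-zw$, and
$x,y,z,w$ are coordinates because its quadratic part is nondegenerate.

After an \'etale base change, $\Lambda$ is the whole special fibre of a
connected component of $H$, which is proper over $B$. Replace $H$ by this
component. Suppose its general fibre has positive dimension. Then $H$
contains an integral surface $T$ dominating $B$. The fibre $T_0$ is a
complete curve in $|\L|$, so its members cover $S$. The universal curve
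over $T$ has dimension three and is flat over $B$. Its image in $\X$
therefore has a three-dimensional component $\Sigma$ with
$\Sigma\cap X_0=S$ as sets.

At a node which is smoothed, $\X$ has at worst an isolated hypersurface
singularity of dimension four. Such a singularity is factorial
\cite[XI, 3.14]{SGA2}. So near this node $S$ is the zero set of one
function on $X_0$. On the plane $y=w=0$ that function vanishes only at the
origin, which is impossible.

Thus $H_t$ is finite. It is cut out in $M$ by $\dim M$ equations, so its
length is the degree of its virtual class. Deformation invariance of that
class \cite[Proposition~7.2]{BF} gives
\begin{equation}\label{eq:N}
N=\int c(\F)\cap s(\Lambda,M).
\end{equation}
If $\ell=0$, this is the length of $\Lambda$ and we are done. Assume
$\ell\ge1$.

\medskip
\emph{Step 2: the tangent complex.} Put $P=|\L|=\Lambda_{\rm red}$ and
$h=c_1(\O_P(1))$. Let $I\subset\O_S$ be the ideal of
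$\Xi=\{\xi_1,\dots,\xi_n\}$, and set
\[
e=h^1(\L)-h^2(\L),\qquad k=n-\chi(\L)=n-\ell-1+e.
\]
At a node, $L_{S/X_0}[-1]$ is the complex $(y,-w)\colon\O_S\to\O_S^2$,
which resolves the maximal ideal. Off the nodes it is $\omega_S^{-1}$, by
adjunction. Hence $L_{S/X_0}[-1]\cong I\otimes\omega_S^{-1}$, and
\begin{equation}\label{eq:NS}
\N_S^\bullet=R\mathcal{H}om(I,\omega_S).
\end{equation}
Its cohomology sheaves are $\omega_S$ in degree $0$ and $\O_\Xi$ in
degree $1$.

The universal curve over $P$ is a divisor of class $\O(1)\boxtimes\L$ on
$P\times S$. Since $S$ is regular, $p_*\O_\C(\C)=T_P$, and
$\A=R^1p_*\O_\C(\C)$ is a vector bundle in an exact sequence
\begin{equation}\label{eq:A}
0\to H^1(\L)\otimes\O(1)\to\A\to H^2(\O_S)\otimes\O\to
H^2(\L)\otimes\O(1)\to0.
\end{equation}
Let $\KK=[\N_{P/M}\to\F|_P]$ be the cone of $T_P\to\TT|_P$, so that
$H^0(\KK_x)=T_x\Lambda/T_xP$ for $x\in P$. The transitivity triangle for
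$C\subset S\subset X_0$ gives a triangle
\begin{equation}\label{eq:K}
\A[-1]\to\KK\to\BB,\qquad
\BB=Rp_*(\N_S^\bullet\otimes^L\O_\C).
\end{equation}
Resolving $\O_\C$ on $P\times S$ and applying Serre duality to
\eqref{eq:NS}, we find
\begin{equation}\label{eq:B}
\BB=\operatorname{Cone}\bigl(R\Gamma(I\otimes\L)^\vee\otimes\O(-1)\to
R\Gamma(I)^\vee\otimes\O\bigr)[-2].
\end{equation}
At $x=[f]$ the map is dual to multiplication by $f$. It follows that
$\TT$ has rank zero and that
\begin{equation}\label{eq:c}
c(\KK)^{-1}=(1+h)^e(1-h)^{-k}.
\end{equation}

\medskip
\emph{Step 3: the reduced case.} Suppose $\Lambda=P$. For $x=[C]$, the map
$H^0(C,\omega_S|_C)\to H^0(\BB_x)$ is injective, because
$\O_\Xi[-1]\otimes^L\O_C$ has no cohomology in negative degrees. The map
$H^0(\BB_x)\to\A_x$ is injective because $H^0(\KK_x)=0$. By Serre duality
on the curves, the composites form a map $\A^\vee\to\A$. It is injective on
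fibres, hence an isomorphism. As $c_1(\A)=eh$, we get $e=0$. Then
\[
N=\int_Pc(\KK)^{-1}=\int_P(1-h)^{-(n-\ell-1)}=\binom{n-2}{\ell}.
\]

It remains to prove strict inequality when $\Lambda$ is not reduced.

\medskip
\emph{Step 4: a resolution of $\KK$.} By Lemma~\ref{lem:link} below,
$H^2(S,\L)=0$. So $e=h^1(\L)\ge0$ and $k\ge1$. Put
\[
p_g=h^2(\O_S),\qquad v=h^0(I\otimes\L),\qquad w=h^1(I\otimes\L)=v+k.
\]
By \eqref{eq:A}--\eqref{eq:B}, the complex $\KK$ is built from
$\O(1)^e[-1]$ by attaching first shifts of $\O$ and then shifts of
$\O(-1)$. The sheaves $\O(j)$ with $j\ge0$ have no higher cohomology, so
each attaching map is a map of complexes. Hence
$\KK\simeq[K^0\to K^1]$ with
\begin{equation}\label{eq:res}
K^0=\O^{p_g}\oplus\O(-1)^w,\qquad
K^1=\O(1)^e\oplus\O^{p_g+n-1}\oplus\O(-1)^v.
\end{equation}

\medskip
\emph{Step 5: curves lying on deformations of $S$.} Consider the flag
Hilbert scheme of pairs $C'\subset S'\subset X_0$, with its derived
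structure. Along $P\times\{S\}$ its tangent complex is an extension of
$R\Gamma(\N_S^\bullet)\otimes\O$ by $Rp_*\O_\C(\C)$. So the map forgetting
$S'$ has relative tangent complex
$R\Gamma(\N_S^\bullet\otimes\L^{-1})\otimes\O(-1)$ there. Its relative
cotangent complex is
\[
R\Gamma(I\otimes\L)\otimes\O(1)[2],
\]
with cohomology $0$ in degree $0$ and $\O(1)^w$ in degree $-1$.

The forgetful map is therefore unramified along $P\times\{S\}$. A section
of an unramified map is open, so by (C) the set $P\times\{S\}$ supports a
connected component $\Lambda_0$ of the flag scheme. The map
$\Lambda_0\to\Lambda$ is finite, bijective and unramified, hence a closed
embedding. If $\I\subset\J$ are the ideals of $\Lambda$ and $\Lambda_0$ in
$M$, the cohomology in degree $-1$ gives a surjection
\begin{equation}\label{eq:con}
\O(1)^w\twoheadrightarrow(\J/\I)\otimes\O_P.
\end{equation}

We can write down equations for $\Lambda_0$. It lies over an Artinian
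neighbourhood of $[S]$ in $\Hilb X_0$. The relative Picard scheme over that
neighbourhood is unramified, as $H^1(\O_S)=0$. Let $\Theta$ be its
component at $[\L]$, an Artinian scheme. The cohomology of the universal
line bundle is computed by a complex $\O_\Theta^{\ell+1}\to\O_\Theta^e$.
Being the scheme of relative divisors, $\Lambda_0$ is the zero scheme of
the resulting section of $\O(1)^e$ on $P\times\Theta$. Embed $\Theta$ in
$\mathbf A^r$. Then $\Lambda_0$ is the zero scheme in
$M_0=P\times\mathbf A^r$ of a section of a bundle
$\F_0=\O(1)^e\oplus\O^a$.

Let $\mathfrak n\subset\F_0$ be the normal cone of $\Lambda_0$ in $M_0$.
The class $c(\F_0)\cap s(\Lambda_0,M_0)$ is the direct image from
$\PP(\mathfrak n\oplus1)$ of the total Chern class of the universal
quotient of $\F_0\oplus\O$. That quotient is globally generated, so the
class is effective. Its top term is $\mu_0[P]$, where $\mu_0\ge1$ is the
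multiplicity of $M_0$ along $\Lambda_0$.

The class $c(T_M)\cap s(\Lambda_0,M)$ does not depend on the smooth
ambient variety \cite[Example~4.2.6]{Fu}. Together with \eqref{eq:c}, this
gives
\begin{equation}\label{eq:main}
\begin{split}
\int c(\F)\cap s(\Lambda_0,M)
&=\int(1-h)^{-k}\,c(\F_0)\cap s(\Lambda_0,M_0)\\
&\ge\mu_0\binom{n-2+e}{\ell}.
\end{split}
\end{equation}
The last number exceeds $\binom{n-2}{\ell}$ unless $e=0$ and $\mu_0=1$. In
that case $\Lambda_0=P\times\Theta$ with $\Theta$ reduced, so
$\Lambda_0=P$.

\medskip
\emph{Step 6: the residual term is nonnegative.} Let
$\pi\colon\tilde M\to M$ be the blow-up of $\J$, with exceptional divisor
$D$. Define $R\subset\tilde M$ by $\I\O_{\tilde M}=\O(-D)\cdot\I_R$. Its
normal cone lies in $\pi^*\F(-D)$. The residual intersection formula
\cite[\S9.2]{Fu} turns \eqref{eq:N} into
\begin{equation}\label{eq:rho}
N=\int c(\F)\cap s(\Lambda_0,M)+\rho,
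\end{equation}
where $\rho$ is the intersection number of this cone with the zero section.

We claim that the cone is invariant under translation by the image of
$\pi^*T_M(-D)$. Work in a chart $\Spec\O_M[\J/z]$ with $z\in\J$, where the
components of $s/z$ generate $\I_R$. For a vector field $\partial$ on $M$
and $j\in\J$,
\[
z\partial(j/z)=\partial j-(j/z)\,\partial z.
\]
So $z\partial$ is a derivation of the chart, and
$z\partial(s/z)\equiv\partial s$ modulo $\I_R$. It induces an $\O_R$-linear
derivation of degree $-1$ of $\bigoplus\I_R^i/\I_R^{i+1}$, whose
exponential is translation by $\partial s$. This proves the claim.

The components of the cone therefore define an effective cycle on the
vector bundle stack $h^1/h^0(\pi^*\KK(-D))$ over $R_{\rm red}$. Pull it back
by the resolution \eqref{eq:res}. We obtain an effective cycle $W$ of cones
in $\pi^*K^1(-D)$, of dimension $\rk K^1$, whose support maps onto $R$. Its
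intersection number with the zero section is again $\rho$; compare
\cite[\S5]{BF}.

On $R$ the surjection $\pi^*\J\to\O(-D)$ kills $\I$. By \eqref{eq:con},
$\O(-D)|_{R_{\rm red}}$ is a quotient of $\pi^*\O(1)^w$. It is thus the
pull-back of $\O(1,1)$ under a morphism
$R_{\rm red}\to P\times\PP^{w-1}$, and
\[
\pi^*K^1(-D)=\O(2,1)^e\oplus\O(1,1)^{p_g+n-1}\oplus\O(0,1)^v.
\]

We now use the positivity theorem \cite[Theorem~12.1]{Fu} in the following
form. Let $E$ be a vector bundle on a projective scheme, and take a closed
subvariety of its total space, of dimension $\rk E$, which meets the zero
section. Their intersection number is nonnegative if $E$ is globally
generated, and positive if $E$ is ample. The first assertion gives
$\rho\ge0$. By \eqref{eq:main} and \eqref{eq:rho}, the theorem is now
proved unless $\Lambda_0=P\ne\Lambda$ and $e=0$.

\medskip
\emph{Step 7: strict positivity in the remaining case.} Here $R\cap D$ is
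the projectivization of the nonzero sheaf $(\J/\I)\otimes\O_P$. So
$R_{\rm red}$ is a nonempty closed subset of $P\times\PP^{w-1}$, and
$E=\O(1,1)^{p_g+n-1}$ is ample on it. If $v=0$, then $\rho>0$.

Suppose $v>0$, and let $x=[f]$ with $f\in H^0(I\otimes\L)$. Multiplication
by $f$ from $H^1(I)$ to $H^1(I\otimes\L)$ factors through $H^1(\O_S)=0$.
Hence $h^0(\BB_x)=p_g+w$. Since $\rk\A=p_g$, we get $h^0(\KK_x)\ge w$. Thus
$R$ contains $\{x\}\times\PP^{w-1}$, and some component $W_1$ of $W$ maps
onto $\PP^{w-1}$.

Let $b$ be a general $v$-tuple of linear forms on $\PP^{w-1}$, regarded as
a section of $\O(0,1)^v$. Cut $W_1$ by the condition that its last $v$
coordinates equal $b$. This intersection is proper. It gives an effective
cycle $W'$ in $E$ having the same intersection number with the zero section
as $W_1$. Since $v\le w-1$, the section $b$ vanishes at some point of the
image of $W_1$ in $R$. The zero vector at that point belongs to the cone
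$W_1$, and hence to $W'$. So $W'$ meets the zero section of the ample
bundle $E$, and $\rho>0$.\qed

\begin{lem}\label{lem:link}
If \textup{(A)--(C)} hold and $\ell\ge1$, then $H^2(S,\L)=0$.
\end{lem}

\subsection{Proof}
Otherwise there is a nonzero $g\in H^0(\omega_S\otimes\L^{-1})$. Fix a
nonzero $f'\in H^0(\L)$. For general $f\in H^0(\L)$, the curve $C=Z(f)$
misses the nodes, and its support is not contained in $Z(gf')$. By (A) and
the sequence
\[
0\to\O_{X_0}\xrightarrow{\ \sigma\ }\O_{X_0}(S)\to\omega_S\to0,
\]
the sections $gf$ and $gf'$ lift to sections $\sigma_1$ and $\sigma_2$ of
$\O_{X_0}(S)$.

We work near $C$, where $X_0$ is smooth. Locally extend $g,f,f'$ to
functions on $X_0$, and write $\sigma_1=gf+a\sigma$ and
$\sigma_2=gf'+b\sigma$. For small $u$, on the surface
$S_u=Z(\sigma+u\sigma_2)$ we have
\[
\sigma=-\frac{ugf'}{1+ub},\qquad
\sigma_1=g\Bigl(f-\frac{uaf'}{1+ub}\Bigr).
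\]
The first equation shows that the divisor $C'=Z(g)$ of $S$ is also a
Cartier divisor on $S_u$. The second shows that
$C_u=Z(\sigma_1|_{S_u})-C'$ is effective and is a flat deformation of $C$.
By (C), $C_u$ lies in $S$. For $u\ne0$ it then lies in
$S\cap S_u\subset Z(gf')$. So does its limit $C$, a contradiction.\qed

\section{Families which need not lie on a surface}

Let $X_0$ satisfy (A) and have at worst nodes. Let $X^\circ$ be its smooth
locus and $\Omega$ a generator of $\omega_{X_0}$. Contraction with $\Omega$
identifies the space of first order deformations of $X_0$ with
$\operatorname{Gr}_F^2H^3(X^\circ)$ \cite[\S\S2--3]{RT}, and all of them are
unobstructed \cite{Ka92}. We call a deformation \emph{general} if its
Kodaira--Spencer class $\kappa$ lies in a suitable dense Zariski open set.

The mixed Hodge structure $H^3(X^\circ)$ has weights $3$ and $4$, and its
weight $4$ part has type $(2,2)$. So $H_3(X^\circ,\mathbf R)$ injects into
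$(F^2H^3)^\vee$, and
\[
J=F^2H^3(X^\circ)^\vee/H_3(X^\circ,\mathbf Z)
\]
is a complex Lie group. Let $U$ be a connected open subscheme of
$\Hilb X_0$ consisting of curves in $X^\circ$. After choice of a base
point, integration over three-chains defines the Abel--Jacobi map
\[
\alpha\colon U\to J.
\]
We call $\alpha$ \emph{finite} if it is proper with finite fibres.

Let $Z$ be an irreducible component of $U_{\rm red}$. On the smooth locus
of $Z$, the map $\alpha$ factors through the generalized Albanese variety,
whose image in $J$ is a translate of a semiabelian variety. The
\emph{stabilizer} of $\alpha(Z)$ means the stabilizer of its closure in that
semiabelian variety. Finally, $\nu_U$ is Behrend's constructible function
\cite{Be}; it equals $(-1)^{\dim U}$ if $U$ is smooth.

\begin{thm}\label{thm:2}
Let $X_t$ be a general deformation of $X_0$.
\begin{enumerate}
\item[\textup{(a)}] If $\alpha$ is finite, then $U$ contributes only
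geometrically rigid curves. They form a scheme of length $\chi(U,\nu_U)$.
\item[\textup{(b)}] Suppose $\alpha$ is generically finite on a component
$Z$, and let $Z^\circ\subset Z$ be a sufficiently small dense open set,
fixed before the deformation. Some member of $Z^\circ$ deforms if and only
if $\alpha(Z)$ has finite stabilizer. The resulting curves are
geometrically rigid, and infinitesimally rigid if $U$ is generically
reduced along $Z$.
\item[\textup{(c)}] Suppose that $U$ and its general member are smooth,
that $\alpha$ is proper, and that $\alpha(U)$ has finite stabilizer. Then
$U$ contributes a smooth connected component of $\Hilb X_t$ of dimension
$\dim U-\dim\alpha(U)$.
\item[\textup{(d)}] Let $\Lambda$ be a smooth connected component of
$\Hilb X_0$ consisting of curves, and let $U\ne\emptyset$ be the set of
those missing the nodes. If $\alpha$ is proper and every node is smoothed
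to first order, then no member of $\Lambda\setminus U$ deforms.
\end{enumerate}
\end{thm}

In the situation of (d), part (a) answers the Question affirmatively when
$\alpha$ is finite. Under the hypotheses of (c), the answer is negative when
$\alpha$ is not generically finite.

\subsection{Proof}\label{pf:2}
\emph{The obstruction form.} The normal bundle $\N$ of the universal curve
over $U$ has determinant $\omega_{\C/U}$. Serre duality therefore makes the
obstruction theory of $U$ symmetric, and $R^1p_*\N\cong\Omega^1_U$. The
first order obstruction to deforming the curves is the image of $\kappa$ in
$R^1p_*\N$. It is thus a one-form $\omega_\kappa$ on $U$.

We recall its relation to $\alpha$. For a smooth variety $Y$ and a morphism
$f\colon Y\to U$:
\begin{equation}\label{eq:AJ}
\parbox{0.8\textwidth}{\sl the forms $f^*\omega_\kappa$ are exactly the
pull-backs under $\alpha f$ of the invariant one-forms on $J$, and they
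have logarithmic poles at infinity.}
\end{equation}
Let $\phi\in F^2H^3$ lift $\kappa\lrcorner\Omega$. The corresponding
invariant form pulls back to $p_*q^*\phi$, the action of the cycle $[\C]$.
This is logarithmic, since the action is defined on logarithmic Hodge
cohomology.

To compare it with $f^*\omega_\kappa$, we may take $Y$ to be a curve with
coordinate $y$. Let $g_1,g_2$ be local equations of $\C$ in
$Y\times X^\circ$, and let $\dot C$ be the normal field given by
$\partial/\partial y$. For a vector field $\zeta$ on $X^\circ$,
\[
(dg_1\wedge dg_2)(\dot C,\zeta)\;dy\wedge\Omega
=\pm\,dg_1\wedge dg_2\wedge(\zeta\lrcorner\Omega).
\]
Apply this to a cocycle for $\kappa$ and take traces. The left side gives
$f^*\omega_\kappa$. The right side gives $p_*q^*\phi$, because wedge
product with $dg_1\wedge dg_2$ is the fundamental class map
$\Omega^2_\C\to\omega_\C$. So the two forms agree up to a universal
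constant, which proves \eqref{eq:AJ}.

\medskip
\emph{The local count.} Shrink $M$ so that $U$ is closed in it. Normalize
characteristic cycles by $\CC(\Eu_Z)=(-1)^{\dim Z}[T^*_ZM]$, where $\Eu$ is
the local Euler obstruction. Near $x\in U$, identify $\F$ with $\Omega^1_M$
compatibly with the two surjections onto $\Omega^1_U$. Then
$H=Z(s_0+ts_1)$, where $s_0$ is a one-form on $M$, the form $s_1$ depends
on $t$, and $s_1|_{t=0}$ lifts $\omega_\kappa$. Let $\Gamma\subset T^*M$ be
the graph of this lift.

Behrend's theorem \cite[Proposition~2.2 and \S4]{Be} says that the cycle of
the normal cone of $U$, embedded in $T^*M$ by $s_0$, is $\CC(\nu_U)$. The
graphs of $-s_0/t$ specialize to this cone \cite[Remark~5.1.1]{Fu}, and
$H_t$ is their intersection with the graph of $s_1$. Conservation of number
gives:
\begin{equation}\label{eq:loc}
\parbox{0.8\textwidth}{\sl if $x$ deforms, then $\Gamma$ meets
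$\CC(\nu_U)$ over $x$; if the intersection there is isolated, then $x$
contributes a finite scheme whose length is the intersection multiplicity.}
\end{equation}
This statement uses only that $X_0$ is smooth and $K$-trivial along the
curves.

\medskip
\emph{Proof of (a).} By resolution and induction on dimension, write
$\nu_U=\sum n_jf_{j*}1$, with $f_j\colon Y_j\to U$ proper and $Y_j$ smooth.
Choose a Whitney stratification of $U$ adapted to all the $f_{j*}1$, such
that $\alpha$ is an immersion on each stratum. By \eqref{eq:AJ}, the forms
$\omega_\kappa$ generate the cotangent bundle of each stratum. A general
one therefore has finitely many zeros there. So the graphs $\Gamma$ meet
the cycles $\CC(f_{j*}1)$ over finitely many points only. By
\eqref{eq:loc}, this proves rigidity. For the length, it suffices to show
that the total intersection number with $\CC(f_*1)$ is $\chi(Y)$ for each
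$f=f_j$ and $Y=Y_j$.

Stratify $Y$ into pieces which map submersively onto smooth subvarieties of
strata. This shows that the zeros of $f^*\omega_\kappa$ lie in finitely
many fibres of $f$. Characteristic cycles commute with proper direct image
\cite{Ke}. By the projection formula, the required number is $(-1)^{\dim Y}$
times the degree of the top Chern class of $\Omega^1_Y$ localized at these
zeros.

Let $\bar Y$ be a smooth compactification with normal crossing boundary
$\partial Y$. If all the forms $f^*\omega_\kappa$ had zero residue along
some boundary component, then $\alpha f$ would extend across its general
point. This contradicts properness. So a general $f^*\omega_\kappa$ has
nonzero constant residue along every component. As a section of
$\Omega^1_{\bar Y}(\log\partial Y)$, it then has no zero on the boundary.
The localized degree is therefore
\[
\int c_{\rm top}\bigl(\Omega^1_{\bar Y}(\log\partial Y)\bigr)
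=(-1)^{\dim Y}\chi(Y).
\]

\medskip
\emph{Proof of (b).} Choose $Z^\circ$ smooth, \'etale over its image under
$\alpha$, and such that $\CC(\nu_U)=\mu[T^*_ZM]$ over it. Here $\mu\ge1$,
and $\mu=1$ if $U$ is generically reduced along $Z$. The intersection of
$\Gamma$ with $T^*_{Z^\circ}M$ is the zero scheme of
$\omega_\kappa|_{Z^\circ}$. Now apply \eqref{eq:AJ}, \eqref{eq:loc} and
Lemma~\ref{lem:gauss}.

\medskip
\emph{Proof of (c).} Choose a smooth dense open subset of $\alpha(U)$ over
which $\alpha$ is smooth and every component of a fibre contains smooth
curves. By Lemma~\ref{lem:gauss}, $\omega_\kappa$ is the pull-back of a
form with a nondegenerate zero in this subset. Let $\Phi$ be a component of
the fibre over that zero. It is smooth and projective.

Since $U$ is smooth, elimination of variables presents $H$ locally in
$U\times B$ by $t\theta=0$. Here $\theta$ is a one-form on $U$ depending on
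$t$, with $\theta|_{t=0}=\omega_\kappa$. The local equations $\theta=0$
define a global subscheme $H'\subset H$, whose ideal is the annihilator of
$t$. It agrees with $H$ for $t\ne0$, and $\Phi$ is a connected component of
$H'_0$. It suffices to show that $H'$ is smooth over $B$ along $\Phi$.

Take coordinates $(u,y)$ on $U$, with $u$ pulled back from $\alpha(U)$ and
$\Phi=\{u=0\}$. By nondegeneracy, the $du$-components of $\theta=0$ can be
solved as $u=u(y,t)$. The $dy$-components of $\theta$ are divisible by $t$.
After substitution they give a one-form $\eta(y,t)$ on $\Phi$, and we must
show that $\eta=0$. Suppose inductively that in every chart
\[
\eta=t^m\eta_m+O(t^{m+1}),\qquad m\ge1.
\]
Put $B_j=\Spec\Co[t]/(t^{j+1})$. Then $H'$ is smooth over $B_{m-1}$ along
$\Phi$.

Let $T\subset\Phi$ be a smooth affine curve parametrizing smooth curves.
Its inclusion extends to $T\times B_{m-1}\to H'$. This map extends locally
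to $T\times B_m\to H$, because $t\theta$ vanishes modulo $t^{m+1}$ on any
local lift. As $T$ is affine, it extends globally. On such an extension
$u-u(y,t)=O(t^m)$, so the $dy$-components of $\theta$ equal $t^m\eta_m$
modulo $t^{m+1}$. The obstruction to extending to $T\times B_{m+1}$ is the
coefficient of $t^{m+1}$ in $t\theta$. It is a section of $\Omega^1_U|_T$,
and its image in $\Omega^1_T$ is $\eta_m|_T$.

This description does not depend on the chart, so the $\eta_m$ glue to a
holomorphic form on $\Phi$. Since $\alpha$ is constant on $\Phi$, the
three-cycle swept out over a loop in $T$ pairs to zero with $F^2H^3$. It
therefore vanishes in $H_3(X^\circ,\mathbf R)$. By Lemma~\ref{lem:per},
$\eta_m|_T$ has no periods. It is holomorphic on the smooth completion of
$T$, so it is zero. Varying $T$ gives $\eta_m=0$, which completes the
induction.

\medskip
\emph{Proof of (d).} Let $[C]\in\Lambda\setminus U$. Suppose $C$ were
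regularly embedded in $X_0$. Its normal sheaf would be a bundle with
determinant $\omega_C$, and the forms $\omega_\kappa$ would extend
holomorphically across $[C]$. Then so would $\alpha$, contrary to
properness. So the embedding is not regular at some node $\xi$.

Near $\xi$ write $C=Z(f_1,f_2,f_3)\subset\Co^4$, and let $Q=\sum g_jf_j$
define $X_0$. All $g_j$ vanish at $\xi$, since otherwise two of the $f_j$
would define $C$ in $X_0$. A first order lift of $C$ to the threefold
$Q=at$ would give
\[
-a=\sum(g'_jf_j+g_jf'_j)
\]
for some functions $f'_j,g'_j$. Evaluation at $\xi$ forces $a=0$, which is
excluded. As $\Lambda$ is smooth, $H$ is again defined near $[C]$ by
equations $t\theta=0$ in $\Lambda\times B$. We have just shown that
$\theta\ne0$ at $([C],0)$, so $C$ does not deform.\qed

\begin{lem}\label{lem:gauss}
Let $Y$ be a closed subvariety of a semiabelian variety $G$, and $Y^\circ$
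a smooth dense open subset. If $Y$ has finite stabilizer, a general
invariant one-form has zeros on $Y^\circ$, all nondegenerate. Otherwise it
has none.
\end{lem}

\subsection{Proof}
The conormal bundle of $Y^\circ$ is a Lagrangian subvariety of
$T^*G=G\times\mathfrak g^\vee$. The zero schemes in question are the fibres
of its projection to $\mathfrak g^\vee$. If this projection is dominant, it
is generically \'etale. If the stabilizer is infinite, its Lie algebra
annihilates the image, so the projection is not dominant.

Conversely, suppose that the closure $V$ of the image has codimension
$c>0$, and let $\phi\in V$ be general. The fibre over $\phi$ has dimension
$c$. By the Lagrangian condition, its tangent spaces all equal
$(T_\phi V)^\perp$. The closures of its components are thus cosets of a
connected algebraic subgroup of dimension $c$. Since $G$ has only countably
many such subgroups, the cosets of one of them fill a dense subset of $Y$.
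That subgroup stabilizes $Y$.\qed

\begin{lem}\label{lem:per}
Let $T$ be a smooth affine curve, and let $T\times B_m$ parametrize smooth
curves in $\X$ which miss the nodes. Let $\eta\in H^0(T,\Omega^1_T)$ be the
image of the obstruction to extending the family over $T\times B_{m+1}$. If
the three-cycle swept out over a loop $\gamma\subset T$ vanishes in
$H_3(X^\circ,\mathbf R)$, then $\int_\gamma\eta=0$.
\end{lem}

\subsection{Proof}
Put $A=\Co[t]/(t^{m+2})$. The abstract family of curves extends to a family
$\C'$ over $T\times B_{m+1}$, whose reduction is a smooth surface $\C$.
Extend the map to $\X$ locally, obtaining maps $q_i$ on an open cover of
$\C'$. Their differences are $t^{m+1}\zeta_{ij}$, where $(\zeta_{ij})$ is a
cocycle in $q^*T_{X^\circ}$. Its image in $R^1p_*\N$ is the obstruction.

By (A), $\Omega$ extends to a relative three-form on the smooth locus of
$\X$ over $A$. It defines a class $[\Omega]\in H^3(X^\circ,A)$. The maps
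$q_i^*$ and the homotopies $t^{m+1}\zeta_{ij}\lrcorner$ define a map from
the relative de Rham complex of $\X$ to the \v Cech--de Rham complex of
$\C'$. Both resolve the constant sheaf $A$, so this map computes the
topological pull-back.

Each $q_i^*\Omega$ is zero, because $\C'$ has relative dimension two. Hence
\[
q^*[\Omega]=\pm t^{m+1}\bigl[q^*(\zeta_{ij}\lrcorner\Omega)\bigr].
\]
As in the proof of \eqref{eq:AJ}, the fibre integral of the class in
brackets is a nonzero multiple of $[\eta]$. Evaluate both sides on
$p^{-1}(\gamma)$. The left side gives zero by hypothesis.\qed

\medskip
We return to the setting of Section~1. Let $D_i\subset|\L|$ be the
hyperplane of curves through $\xi_i$, and put
\[
\beta=(-1)^\ell\chi\Bigl(|\L|\setminus\bigcup D_i\Bigr).
\]
When $\bigcap D_i=\emptyset$, this is Crapo's invariant of the arrangement.
It is positive unless the equations of the $D_i$ can be divided into two
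nonempty sets spanning complementary subspaces \cite{Cr}.

By \eqref{eq:NS}, the obstruction to deforming $S$ to first order is a
vector
\[
a\in H^1(\N_S^\bullet)=H^1(I)^\vee=\Bigl\{a\in\Co^n:\sum a_i=0\Bigr\}.
\]
The local description of $\N_S^\bullet$ shows that $a_i$ is, up to a fixed
nonzero factor, the first order smoothing parameter of $\xi_i$.

\begin{cor}\label{cor}
Assume \textup{(A)}, \textup{(B)} and $\bigcap D_i=\emptyset$. Suppose that
the equality in \textup{(K2)} holds for one curve missing the nodes, and
that $a$ is general in the hyperplane $\sum a_i=0$. Then $\beta$ general
members of $|\L|$ deform to infinitesimally rigid curves on $X_t$. These
are smooth if the general member of $|\L|$ is smooth.
\end{cor}

Generality of $a$ is what Knutsen's hypothesis (A7) provides in \cite{Kn}.

\subsection{Proof}
A dense open subset of $|\L|$ is an open subscheme of $\Hilb X_0$. Let
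$C=Z(f)$ belong to it and miss the nodes. The image in
$H^1(C,\omega_S|_C)$ of the obstruction for $C$ is the restriction of $a$.
This restriction map is Serre dual to the connecting map of
\[
0\to I\to I(C)\to\O_C(C)\to0.
\]
The connecting map sends $\dot f/f$ to the class of
$\pm(\dot f(\xi_i)/f(\xi_i))_i$ in $H^1(I)=\Co^n/\Co$. Hence
\[
\omega_\kappa=\pm\sum a_i\,d\log f(\xi_i).
\]
For general $a$, this form has exactly $\beta$ zeros on the complement of
the arrangement, all nondegenerate \cite{OT}. They avoid any prescribed
proper closed subset, since such forms generate the cotangent bundle.
Apply \eqref{eq:loc}.\qed

\section{Quintic threefolds}

\subsection{Nodes in special position}
Let $X_0=Z(xg+yh)\subset\PP^4$, with $g,h$ quartics, and let $S$ be the
plane $x=y=0$. Suppose that the restrictions $g_0,h_0$ to $S$ meet
transversally. Suppose also that exactly $j\ge1$ lines contain three of the
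sixteen nodes, and that none contains four. Such pencils exist, as
trisecants appear in codimension one and four-secants in codimension two.
Let $g,h$ be otherwise general, and take $\L=\O_S(1)$.

A line near $S$ is the graph of a pair of linear forms
$(\varepsilon\bar x,\varepsilon\bar y)$ over a line $\lambda\subset S$. The
residual scheme $R$ of \ref{pf:1} is defined by
\[
\bar xg_0+\bar yh_0+
\varepsilon(\bar x^2c_1+\bar x\bar yc_2+\bar y^2c_3)+\dots=0
\quad\text{in }H^0(\lambda,\O(5)),
\]
where the $c_i$ are general cubics. For $\varepsilon=0$ this says that
$g_0$ and $h_0$ have a common cubic factor on $\lambda$. There is one
solution for each trisecant, and it is reduced because the scheme of nodes
is reduced. At that solution $\bar x,\bar y$ are independent, so the
coefficient of $\varepsilon$ is a general quintic form on $\lambda$. Hence
$R$ consists of $j$ reduced points.

Thus (C) holds and (K2) fails. Here $\binom{n-2}{\ell}=91$, and
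\eqref{eq:rho} gives $N=91+j$. On the other hand $\beta=91-j$. On a general
smoothing, $91-j$ lines come from lines missing the nodes, and the
remaining length $2j$ comes from lines through nodes.

\subsection{A family which covers the threefold}
Let $X_0$ be the determinant of a general map
$\varphi\colon\O^3\to\O(1)\oplus\O(2)^2$ on $\PP^4$. It has $44$ nodes, by
Porteous' formula. The small resolution
\[
\hat X=\{(x,v)\in\PP^4\times\PP^2:\varphi(x)v=0\}
\]
is fibred over $\PP^2$ in elliptic quartics. Its exceptional curves map to
lines $\lambda_1,\dots,\lambda_{44}$.

No three of these lines are concurrent. For fixed $v$, the requirements
$\varphi(x)v=0$ and $\rk\varphi(x)\le1$ at three points impose $15$
conditions on $\varphi$, or at least $13$ if the points are collinear. The
choice of $v$ and the points involves only $14$, respectively $11$,
parameters.

The fibres have trivial normal bundle, so
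$U=\PP^2\setminus\bigcup\lambda_i$ is open in $\Hilb X_0$. A small loop
around $\lambda_i$ sweeps out the class $\sigma_i$ of the three-sphere
linking the $i$th exceptional curve. By the Lefschetz theorem,
$H^2(\hat X)$ is spanned by the two hyperplane classes. The only relation
among the $\sigma_i$ is therefore $\sum\sigma_i=0$. Up to isogeny, $\alpha$
is the closed embedding $U\to(\Co^*)^{44}/\Co^*$ given by the equations of
the lines. By Theorem~\ref{thm:2}, $U$ contributes exactly
$\chi(U)=\binom{42}{2}=861$ smooth, infinitesimally rigid elliptic quartics
to a general quintic.

\end{document}
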